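# Asymptotically perfect rectification of light with four atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two two-level atoms in a one-dimensional waveguide form a passive optical diode, with a reported efficiency of about $2/3$. We prove that four equally coupled atoms reach an efficiency arbitrarily close to one. The device needs no chiral coupling, auxiliary pump or state preparation. Coherent light from one side pumps the atoms into a transparent singlet state, while light from the other side is reflected. Both errors are bounded analytically for the full master equation, over a range of input powers that can span arbitrarily many decades.

---

A passive optical diode transmits light in one direction and reflects it in the other, powered only by the signal. Fratini *et al.* [1] proposed building one from two atoms with different frequencies in a waveguide. The quantum analysis of Dai, Roulet, Le and Scarani [2] found no rectification for single photons and an efficiency of up to about 70% for coherent light (see also [3,4]). The effect was later traced to a long-lived dark state [5,6] and observed with superconducting qubits [7].

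Müller *et al.* [6] derived an efficiency plateau at $2/3$, which their numerical optimization identified as the maximum. Noting that $2/3=n/(n+1)$ for $n=2$, they speculated that more atoms, suitably tuned, could do better. Later work has treated weakly anharmonic qubits, for which the efficiency is lower [8], and nonreciprocal extinction by free-space arrays [9]. Other proposals add chiral couplings [10] or an exchange interaction that breaks time reversal [11]. To our knowledge, no efficiency appreciably above 70% has been established for two-level atoms coupled only through an ordinary bidirectional waveguide.

Here we show that four such atoms approach unit efficiency, beyond the value $4/5$ that $n/(n+1)$ would suggest. The construction combines two known effects: directional excitation of a dark state [5,6], and the pumping of detuned atoms into singlet pairs [12,13]. The new step is to make the first effect control access to the second.

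***Model.—*** Four atoms with lowering operators $\sigma_j$ and $n_j=\sigma_j^\dagger\sigma_j$ sit at positions $x_1<\dots<x_4$. Each emits at rate $\gamma$ into each direction of a lossless waveguide. The input is coherent light of frequency $\omega_0$, wave number $k$ and photon flux $\Phi$. As in Ref. [2], we make the rotating-wave and Markov approximations. The master equation is [13,14]

$$
\dot\rho=-i\Big[\sum_j\Delta_jn_j+\gamma\sum_{j\ne l}\sin(k|x_j-x_l|)\,\sigma_j^\dagger\sigma_l,\ \rho\Big]+\gamma\mathcal D[c_+]\rho+\gamma\mathcal D[c_-]\rho+\sqrt{\gamma\Phi}\,[c_\pm-c_\pm^\dagger,\rho].\tag{1}
$$

Here $\Delta_j=\omega_j-\omega_0$, $c_\pm=\sum_je^{\mp ikx_j}\sigma_j$, and $\mathcal D[c]\rho=c\rho c^\dagger-\frac12\{c^\dagger c,\rho\}$. The upper sign refers to light from the left and the lower sign to light from the right. The transmitted field is $\sqrt\Phi+\sqrt\gamma\,c_\pm$.

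Our device has one small parameter $\phi>0$:

$$
\begin{aligned}
k(x_1,x_2,x_3,x_4)&=(0,2\pi,4\pi,6\pi)+\tfrac\phi2(-1,-1,1,1),\\
(\Delta_1,\Delta_2,\Delta_3,\Delta_4)&=\gamma\sin\phi\;(1,-2,1,0).
\end{aligned}\tag{2}
$$

It consists of two pairs, with lowering operators $A=\sigma_1+\sigma_2$ and $B=\sigma_3+\sigma_4$. Define

$$
J=A+B,\qquad Y=B-A,\qquad \delta=\tan\frac\phi2,\qquad \alpha^2=\frac{\Phi}{\gamma\cos^2(\phi/2)},\qquad M=J+\alpha .
$$

Then $c_\pm=\cos(\phi/2)(J\mp i\delta Y)$. We use the identities $2(A^\dagger B+B^\dagger A)=J^\dagger J-Y^\dagger Y$ and $2\mathcal D[M]=2\mathcal D[J]+\alpha[J-J^\dagger,\cdot\,]$. With time in units of $1/[\gamma\cos^2(\phi/2)]$, Eq. (1) becomes exactly $\dot\rho=\mathcal G_\pm\rho$, where

$$
\mathcal G_\pm=2\mathcal D[M]+2\delta^2\mathcal D[Y]-i\delta[H_\pm,\cdot\,],\tag{3}
$$

$$
H_\pm=H_0\pm\alpha(Y+Y^\dagger),\qquad H_0=\sum_jd_jn_j+J^\dagger J-Y^\dagger Y,\qquad d=(2,-4,2,0).
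$$

At $\delta=0$ this is the driven Dicke model [15]. The transmittances are

$$
T_{\rightarrow},\,T_{\leftarrow}=\alpha^{-2}\big\langle(M\mp i\delta Y)^\dagger(M\mp i\delta Y)\big\rangle ,\tag{4}
$$

and the diode efficiency is that of Ref. [2]:

$$
\mathcal L=\frac{|T_\rightarrow-T_\leftarrow|}{T_\rightarrow+T_\leftarrow}\,T_\rightarrow\ \ge\ T_\rightarrow-2T_\leftarrow .\tag{5}
$$

***Results.—*** The following theorem is proved in the Appendices.

**Theorem.** *There are constants $c,C>0$ with the following property. Let $\alpha>0$ and $\alpha^3\le\delta\le c\,\alpha^2$. Let $\rho_\pm$ be any density matrices satisfying*

$$
\|\mathcal G_\pm\rho_\pm\|_1\le\alpha^2\delta^2,\tag{6}
$$

*for example any steady states. Then the transmittances in these states obey*

$$
1-T_\rightarrow\le C\,\frac{\delta^2}{\alpha^4},\qquad T_\leftarrow\le C\,\frac{\alpha^6}{\delta^2}.\tag{7}
$$

At the power $\alpha^2=\delta^{4/5}$, Eqs. (5) and (7) give

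$$
\mathcal L\ge1-3C\,\delta^{2/5}\ \longrightarrow\ 1\qquad(\delta\to0).
$$

The supremum of the four-atom efficiency is therefore one, the largest value possible. The theorem has three further consequences.

*Power range.* Both errors are small throughout $\delta\ll\alpha^2\ll\delta^{2/3}$. At any fixed error tolerance, the ratio of the highest to the lowest admissible power grows at least as $\delta^{-1/3}$.

*Initial state and noise.* The average $\bar\rho$ of any solution over a time $t$ satisfies $\|\mathcal G_\pm\bar\rho\|_1\le2/t$. Equation (7) thus applies to the fraction of photons transmitted during any square pulse of length $t\ge2/(\alpha\delta)^2$, whatever the initial atomic state. It also applies to steady states in the presence of any extra loss or dephasing whose generator has induced trace norm at most $\alpha^2\delta^2$.

*Coherence.* The mean forward-transmitted amplitude is $1+O(\delta/\alpha^2)$ times the incident one, and the incoherent fraction is $O(\delta^2/\alpha^4)$ (Appendix B). For two atoms on the plateau, the transmitted amplitude is only $2/3$ of the incident one [6].

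***Singlet pumping as the origin of rectification.—*** The proof follows a simple physical picture. At $\delta=0$ the total spin is conserved. States of spin 1 or 2 reflect weak light and spin-0 states are transparent, so the transmittance is essentially the singlet population. For small $\delta$, the atoms move slowly among the ground state, three dark states with one excitation, and two singlets with two excitations.

The detunings (2) make one dark state resonant with the light, and couple it only to the left port at leading order. The other two dark states are off resonance. Light from the left therefore fills the dark states, from which the atoms enter

$$
S=\tfrac12\big(|eg\rangle-|ge\rangle\big)\otimes\big(|eg\rangle-|ge\rangle\big)
$$

at a rate of order $\delta^2$. Light from the right gives the dark states a population of only $O(\alpha^2)$, and the entry rate falls to $O(\alpha^2\delta^2)$.

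In the two-atom diode, the forward entry rate and the exit rate of the transparent state are both of order $\delta^2$. Their ratio is 2, which gives the efficiency $2/3$ [6]. Here $S$ is annihilated by both $J$ and $Y$, and its remaining decay cancels at order $\delta^2$ by interference with the drive. The exit rate is about $10\epsilon^2\delta^2$ for either direction, where $\epsilon=\delta/\alpha^2$. The diode works when this rate lies between the two entry rates:

$$
\alpha^2\delta^2\ll\epsilon^2\delta^2\ll\delta^2 .
$$

These two inequalities correspond to the two bounds in Eq. (7).

***Conclusions.—*** Four two-level atoms with equal, reciprocal couplings rectify coherent light with an efficiency arbitrarily close to one. The result is asymptotic: we have not evaluated $c$ and $C$, and high efficiency comes with a slow response and a need for very low loss. Like other nonlinear diodes [16], the device is specified for light entering from one side at a time. We leave open whether three atoms suffice.

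## Appendix A: Estimates valid for both directions

Put $\epsilon=\delta/\alpha^2$. The hypotheses read $\alpha\le\epsilon\le c$, and we take $c$ small. We will repeatedly use $\alpha^3\le\delta\le\alpha^2$ and $\delta/\alpha=\epsilon\alpha$. Constants implied by $\lesssim$ and $O(\cdot)$ are independent of $\alpha$, $\delta$ and $\rho$. The sign $\pm$ is omitted when it does not matter.

For a vector $z$, define the seminorm $\|z\|_\rho=\langle z|\rho|z\rangle^{1/2}$. It satisfies $\|z\|_\rho\le\|z\|$ and $|\langle z|\rho|z'\rangle|\le\|z\|_\rho\|z'\|_\rho$. Let

$$
W=iH-\delta Y^\dagger Y,\qquad K=-J^\dagger J+\alpha(J^\dagger-J)+\delta W,\qquad K'=-M^\dagger M+\delta W .
$$

The adjoint generator has two equivalent forms:

$$
\begin{aligned}
\mathcal G^\dagger X&=KX+XK^\dagger+2J^\dagger XJ+2\delta^2Y^\dagger XY\\
&=K'X+XK'^\dagger+2M^\dagger XM+2\delta^2Y^\dagger XY .
\end{aligned}\tag{A1}
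$$

We use hypothesis (6) only through

$$
|\langle\mathcal G^\dagger X\rangle|\le\alpha^2\delta^2\|X\| .\tag{A2}
$$

### 1. Dark states and singlets

The Hilbert space contains one spin-2 multiplet, three spin-1 multiplets and two singlets. Let $P_0$ project onto the singlets, and put $P=1-P_0$ and $G=|gggg\rangle$.

We identify one-excitation states with four-component vectors, so that $J^\dagger G=\mathbf 1=(1,1,1,1)$ and $Y^\dagger G=y=(-1,-1,1,1)$. On these states $H_0$ is the matrix

$$
h=\operatorname{diag}(d)+\mathbf 1\mathbf 1^T-yy^T .
$$

The *dark* vectors are those orthogonal to $\mathbf 1$. In the basis $f_1=(1,-1,0,0)/\sqrt2$, $f_2=y/2$, $f_3=(0,0,1,-1)/\sqrt2$, the compression of $h$ to the dark space is

$$
\bar h=\begin{pmatrix}-1&-3/\sqrt2&0\\-3/\sqrt2&-4&1/\sqrt2\\0&1/\sqrt2&1\end{pmatrix}.
$$

Its eigenvalues are $E_0=0$ and $E_{1,2}=-2\pm\sqrt{10}$. The unit eigenvectors are

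$$
v_k\propto-\frac{3f_1}{E_k+1}+\sqrt2f_2+\frac{f_3}{E_k-1},\qquad\text{in particular}\quad v_0=\frac{(2,-1,0,-1)}{\sqrt6}.
$$

Define

$$
w=\frac{f_1+3f_3}{\sqrt2},\qquad w'=\bar hw=\frac{-f_1+3f_3}{\sqrt2},\qquad\|w'\|^2=5 .
$$

Every $v_k$ has nonzero overlap with $y$. It also has nonzero overlap with $w$, proportional to $1/(E_k^2-1)$. Direct evaluation gives

$$
YS=Y^\dagger S=0,\qquad Yw=0,\qquad HS=J^\dagger w .\tag{A3}
$$

Let $S'$ be the other unit singlet, in which each pair has spin 1. Then $\|YS'\|^2=4\|AS'\|^2=16/3$. Since $\sum_jd_j=0$ and $\sigma_j^z$ has no matrix elements between singlets,

$$
P_0HP_0=\operatorname{diag}(0,-16/3)\quad\text{in the basis }S,S'.\tag{A4}
$$

### 2. Slow and fast states

In a multiplet of spin $j\ge1$, we have $\det M=\alpha^{2j+1}$, and all but one singular value of $M$ stay bounded away from zero. Hence $M^\dagger M$ has one small eigenvalue, of size $O(\alpha^{4j+2})$. If $z$ is the lowest state of the multiplet, the corresponding eigenvector is analytic in $\alpha$:

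$$
\hat z=z-\frac{\alpha}{2j}J^\dagger z+O(\alpha^2),\qquad\|\hat z\|=\|z\|.\tag{A5}
$$

On dark vectors, $z\mapsto\hat z$ is a linear isometry. Conjugation by the excitation parity reverses the sign of $\alpha$ in $M^\dagger M$ and in $H$. Consequently $\langle\hat G|H|\hat G\rangle$ and $\langle\hat v_k|H|\hat v_l\rangle$ are even in $\alpha$, while $\langle\hat v_k|H|\hat G\rangle$ is odd. From $h\mathbf 1=d+4\cdot\mathbf 1$ we obtain

$$
\begin{aligned}
\langle\hat v_k|H|\hat v_l\rangle&=E_k\delta_{kl}+O(\alpha^2),\\
\langle\hat v_k|H_\pm|\hat G\rangle&=\alpha\,v_k\cdot b_\pm+O(\alpha^3),\qquad b_\pm=-d/4\pm y .
\end{aligned}\tag{A6}
$$

The direction of the light enters through

$$
v_0\cdot b_+=-4/\sqrt6,\qquad v_0\cdot b_-=0 .\tag{A7}
$$

The *slow* space is spanned by $\hat G,\hat v_0,\hat v_1,\hat v_2$ and has projector $P_s$. The *fast* space has projector $P_f=P-P_s$, and $M^\dagger M$ is bounded below on it by a positive constant. We write

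$$
p_G=\|\hat G\|_\rho^2,\qquad p_1=\sum_k\|\hat v_k\|_\rho^2,\qquad p_0=\langle P_0\rangle .
$$

**Lemma 1.** $F:=\langle M^\dagger MP\rangle\lesssim\delta^2$.

*Proof.* Let $R$ act as $1/(j-m)$ on spin states $|j,m\rangle$ with $m<j$, and as zero when $m=j$. For $X=M^\dagger RM$,

$$
\mathcal G^\dagger X=M^\dagger ZM+i\delta[H,X]+O(\delta^2),\qquad Z=2M^\dagger RM-\{MM^\dagger,R\}.
$$

The operator $Z$ vanishes on singlets. At $\alpha=0$ it equals $2(j+m)-2(j+m+1)=-2$ for $m<j$, and $4j$ for $m=j$. For small $\alpha$, therefore,

$$
Z\le-P+10\sum_\tau|\tau\rangle\langle\tau|,
$$

where $\tau$ runs over the four highest states of the multiplets with $j\ge1$.

Whenever $Pz=z$, we have $\|M^\dagger z\|_\rho\le\sqrt F\|z\|$. Each $\tau$ has the form $(J^\dagger)^2z$ with $Pz=z$, and $(J^\dagger)^2=M^\dagger(M^\dagger-2\alpha)+\alpha^2$. Hence $\|\tau\|_\rho\lesssim\sqrt F+\alpha^2$. Moreover $M^\dagger\tau=\alpha\tau$, and Cauchy–Schwarz gives $|\langle[H,X]\rangle|\lesssim\sqrt F$. Equation (A2) now yields

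$$
F\lesssim\alpha^2F+\alpha^6+\delta\sqrt F+\delta^2 .
$$

Since $\alpha^6\le\delta^2$, the claim follows. ∎

Lemma 1 gives

$$
\langle P_f\rangle\lesssim\delta^2,\qquad\|M^\dagger z\|_\rho\lesssim\delta\|z\|\quad\text{if }Pz=z .\tag{A8}
$$

A vector orthogonal to $G$ and to the singlets is a dark vector plus a vector in the range of $J^\dagger$. Using $J^\dagger=M^\dagger-\alpha$ and (A5), we get

$$
\begin{aligned}
\|z\|_\rho&\lesssim\alpha\|z\|&&\text{if $z$ is in the range of }J^\dagger,\\
\|z\|_\rho&\lesssim(\sqrt{p_1}+\alpha)\|z\|&&\text{if }z\perp G\text{ and }Pz=z .
\end{aligned}\tag{A9}
$$

Since $\langle M^\dagger M\rangle=\alpha^2p_0+F$, Eq. (4) and the triangle inequality give, for either direction,

$$
\big|\sqrt T-\sqrt{p_0}\big|\lesssim\epsilon\alpha .\tag{A10}
$$

Finally, take $X=|z\rangle\langle z'|$ with slow unit vectors $z,z'$. Then $\langle M^\dagger XM\rangle=O(\delta^2)$ by (A8), and $\{M^\dagger M,X\}=O(\alpha^6)$. Equation (A2) therefore implies

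$$
\big|\langle z'|\rho|Hz\rangle-\langle Hz'|\rho|z\rangle\big|\lesssim\delta .\tag{A11}
$$

**Lemma 2.** *For $z=y$ and for $z=w$, one has $p_1\lesssim\|z\|_\rho^2+\alpha^2$.*

*Proof.* The vector $H\hat v_k-E_k\hat v_k$ is a multiple of $J^\dagger G$ plus $O(\alpha)$. By (A9), its seminorm is $O(\alpha)$. The $E_k$ are distinct, so (A11) gives

$$
|\langle\hat v_k|\rho|\hat v_l\rangle|\lesssim\delta+\alpha\sqrt{p_1}\qquad(k\ne l).
$$

Expand $\hat z$ in the $\hat v_k$. All three coefficients are nonzero constants, so $p_1\lesssim\|\hat z\|_\rho^2+\delta+\alpha\sqrt{p_1}$. The claim follows from $\hat z=z+O(\alpha)$ and $\delta\le\alpha^2$. ∎

### 3. Lifetimes of the singlets

**Lemma 3.** *The operator $K$ has eigenvectors*

$$
\chi=S+O(\delta)S'+\xi,\qquad\chi'=S'+O(\delta)S+\xi',
$$

*with eigenvalues $\mu,\mu'$. The vectors $\xi,\xi'$ are orthogonal to the singlets, have norm $O(\delta/\alpha)$, and have components $O(\delta)$ along $G$. Moreover,*

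$$
\alpha\xi=-i\delta w+O(\epsilon\delta),\qquad\Gamma:=-2\operatorname{Re}\mu=[10+O(\epsilon)]\,\epsilon^2\delta^2,\qquad\Gamma':=-2\operatorname{Re}\mu'\gtrsim\delta^2 .
$$

*Proof.* Let $\Pi$ project onto $G$ and the dark vectors. On the range of $P$, put $\Lambda=\alpha\Pi+(P-\Pi)$. For $|\mu|\le6\delta$,

$$
\Lambda^{-1}P(K-\mu)P\Lambda^{-1}=N+\epsilon\,\Pi\Big(iH_0-\frac\mu\delta\Big)\Pi+O(\alpha),\tag{A12}
$$

where $N=-J^\dagger J+J^\dagger\Pi-\Pi J$. If $z$ is the lowest state of a multiplet with $j\ge1$, then

$$
Nz=J^\dagger z,\qquad NJ^\dagger z=-2j\,(z+J^\dagger z).\tag{A13}
$$

On all higher states, $N=-J^\dagger J$. Thus $N$ is invertible, and (A12) has a uniformly bounded inverse for small $\epsilon$.

*Existence.* Singlets have two excitations, while vectors in the range of $\Pi$ have at most one. Only the $O(\alpha)$ part of $W$ changes the excitation number. Hence $\Lambda^{-1}PWP_0$ and $P_0WP\Lambda^{-1}$ are $O(1)$. By (A4), the Schur complement of $K-\mu$ on the singlet space is

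$$
i\delta\operatorname{diag}(0,-16/3)-\mu+O(\delta^2),
$$

and it is analytic in $\mu$. Rouché's theorem gives eigenvalues $\mu=O(\delta^2)$ and $\mu'=-16i\delta/3+O(\delta^2)$, with singlet mixing $O(\delta)$.

If $s$ is the singlet part of $\chi$, the remaining part solves $P(K-\mu)P\xi=-\delta PWs$. Therefore $\Lambda\xi=O(\delta)$. The explicit terms of (A12) preserve $\operatorname{span}(G,J^\dagger G)$ and its orthogonal complement. The source $\Lambda^{-1}PWs$ has only an $O(\alpha)$ component in that span. It follows that $\langle G|\Lambda\xi\rangle=O(\alpha\delta)$, that is, $\langle G|\xi\rangle=O(\delta)$. The same argument applies to $\xi'$.

*Decay rates.* Equation (A3) gives the exact cancellation

$$
K\Big(S-\frac{i\delta}\alpha w\Big)=\frac{\delta^2}\alpha Hw .
$$

Write $\xi=-i(\delta/\alpha)w+\zeta$, and apply $\Lambda^{-1}P$ to $(K-\mu)\chi=0$. We have $\Lambda^{-1}PHw=\alpha^{-1}[w'+O(\alpha)]$. The terms from $\mu w$ and from the admixture of $S'$ are $O(\delta^2)$. Thus

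$$
[N+O(\epsilon)]\Lambda\zeta=-\epsilon\delta\,[w'+O(\alpha)] .
$$

By (A13) with $j=1$,

$$
\Lambda\zeta=\epsilon\delta\,[w'+\tfrac12J^\dagger w'+O(\epsilon)] .
$$

This proves the formula for $\alpha\xi$. It also gives $J\chi=J\Lambda\zeta=\epsilon\delta[w'+O(\epsilon)]$ and, using (A3), $Y\chi=O(\epsilon\alpha)$. Now

$$
\Gamma\|\chi\|^2=-2\operatorname{Re}\langle\chi|K|\chi\rangle=2\|J\chi\|^2+2\delta^2\|Y\chi\|^2 ,
$$

and $\|w'\|^2=5$, which gives $\Gamma$. The same identity for $\chi'$, with $\|YS'\|^2=16/3$, gives $\Gamma'\gtrsim\delta^2$. ∎

Taking $X=|\chi\rangle\langle\chi|$ in the first form of (A1) gives the population balance

$$
\Gamma\|\chi\|_\rho^2=2\|J^\dagger\chi\|_\rho^2+2\delta^2\|Y^\dagger\chi\|_\rho^2+O(\alpha^2\delta^2).\tag{A14}
$$

The same relation holds for $\chi'$ and $\Gamma'$. Since $J^\dagger$ annihilates singlets,

$$
J^\dagger\chi=M^\dagger\xi-\alpha\xi,\qquad\|M^\dagger\xi\|_\rho\lesssim\delta^2/\alpha=\epsilon\alpha\delta ,\tag{A15}
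$$

and likewise for $\chi'$.

## Appendix B: Light from the left

*Dark population.* Equation (A14) and $\Gamma\lesssim\epsilon^2\delta^2$ imply $\|J^\dagger\chi\|_\rho\lesssim\epsilon\delta$. Inserting (A15) and $\alpha\xi=-i\delta w+O(\epsilon\delta)$ gives $\|w\|_\rho\lesssim\epsilon$. By Lemma 2,

$$
p_1\lesssim\epsilon^2 .\tag{B1}
$$

*Ground-state population.* Let $s$ be any unit singlet and take $X=|\hat G\rangle\langle s|$. Since $Ms=M^\dagger s=\alpha s$,

$$
\mathcal G^\dagger X=2\alpha M^\dagger X-\alpha^2X+i\delta[H,X]+O(\delta^2).
$$

Here $|\langle M^\dagger X\rangle|\lesssim\delta$ by (A8). Also $|\langle[H,X]\rangle|\lesssim\alpha+\sqrt{p_G}$, because $H\hat G=O(\alpha)$. Equation (A2) gives

$$
|\langle s|\rho|\hat G\rangle|\lesssim\epsilon\,(\alpha+\sqrt{p_G}).\tag{B2}
$$

Next use (A11) with $z=\hat G$ and $z'=\hat v_0$. Up to $O(\alpha^2)$, the vector $H_+\hat G$ is $\alpha$ times a one-excitation vector. By (A9) and (B1),

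$$
|\langle\hat v_0|\rho|H_+\hat G\rangle|\lesssim\alpha\epsilon^2 .
$$

By (A6) and (A7), $H_+\hat v_0$ is the sum of four terms:

- $-(4\alpha/\sqrt6)\hat G$;
- a singlet of norm $O(\alpha)$;
- a fast vector of norm $O(1)$;
- a remainder of norm $O(\alpha^2)$.

With (A8) and (B2), Eq. (A11) becomes

$$
\alpha p_G\lesssim\delta+\alpha\epsilon^2+\alpha\epsilon(\alpha+\sqrt{p_G})+(\delta+\alpha^2)\sqrt{p_G}.
$$

Dividing by $\alpha$ gives $p_G\lesssim\epsilon^2+\epsilon\sqrt{p_G}$, so $p_G\lesssim\epsilon^2$.

*Transmittance.* We now have $1-p_0=p_G+p_1+\langle P_f\rangle\lesssim\epsilon^2$. Equation (A10) gives $1-T_\rightarrow\lesssim\epsilon^2$, the first bound in Eq. (7).

The transmitted field differs from the input by $J-i\delta Y$, and $J=P(M-\alpha)$. In Hilbert–Schmidt norm,

$$
\|(J-i\delta Y)\rho^{1/2}\|_2\le\sqrt F+\alpha\sqrt{1-p_0}+O(\delta)\lesssim\alpha\epsilon .
$$

This proves the statement on coherence.

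## Appendix C: Light from the right

We construct a nearly stationary state close to $G$. Its population balance will force $p_1$ to be small.

*A slow eigenvector.* Equation (A5) gives $\langle\hat G|H_-|\hat G\rangle=\alpha^2+O(\alpha^4)$ and

$$
\langle\hat v_0|H_-|\hat v_0\rangle=\frac{\alpha^2}4\langle J^\dagger v_0|H_0|J^\dagger v_0\rangle+\alpha^2\langle v_0|[J,Y^\dagger]|v_0\rangle+O(\alpha^4).
$$

The first term vanishes. Indeed, the detunings contribute $\sum_jd_j=0$, because $\langle\sigma_j^z\rangle=0$ in a spin-1 state with $m=0$, and $\|JJ^\dagger v_0\|^2=\|YJ^\dagger v_0\|^2=4$. In the second term, $[J,Y^\dagger]=-2\sum_jy_jn_j$ has expectation $4/3$.

The dark vector $e=(0,0,0,1)-\mathbf 1/4$ satisfies $\bar he=b_-$. Hence

$$
\sum_{k=1,2}\frac{(v_k\cdot b_-)^2}{E_k}=e\cdot b_-=-1 .
$$

Now eliminate $\hat v_1$ and $\hat v_2$ from $P_sH_-P_s$ at an energy $O(\alpha^2)$. By (A6) and (A7), the remaining matrix on $\hat G,\hat v_0$ is

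$$
\alpha^2\operatorname{diag}(2,\,4/3)+O(\alpha^3).
$$

The two diagonal entries differ. Therefore $P_sH_-P_s$ has an eigenvector $u=\hat G+O(\alpha)$ in the slow space, with real eigenvalue $E=O(\alpha^2)$.

*Correction outside the slow space.* Let $Q=P_0+P_f$. On its range, put $\Lambda'=\alpha P_0+P_f$. Then

$$
\Lambda'^{-1}Q(K'-i\delta E)Q\Lambda'^{-1}=-P_0-M^\dagger MP_f+O(\epsilon),
$$

which has a uniformly bounded inverse.

The singlet part of $W\hat v_k$ is $O(\alpha)$, since $W$ conserves the excitation number at $\alpha=0$. Up to $O(\alpha^2)$, the vector $W\hat G$ is $\alpha$ times a one-excitation vector. Hence

$$
\Lambda'^{-1}QW\hat v_k=O(1),\qquad\Lambda'^{-1}QW\hat G=O(\alpha),\tag{C1}
$$

and the same bounds hold with $W^\dagger$ in place of $W$. Define

$$
\psi=u+\eta,\qquad\eta=-\delta\,[Q(K'-i\delta E)Q]^{-1}QWu .
$$

By (C1), $\Lambda'\eta=O(\alpha\delta)$, so $\psi=G+O(\alpha)$. By construction, the residual lies in the slow space:

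$$
r:=(K'-i\delta E)\psi=-M^\dagger Mu-\delta^2P_sY^\dagger Yu+\delta P_sW\eta .
$$

We bound its components using (C1) for $W^\dagger$, together with $Yu=O(\alpha)$ and $Y\hat G=O(\alpha)$:

$$
|\langle\hat v_k|r\rangle|\lesssim\alpha^7+\alpha\delta^2\lesssim\alpha\delta^2,\qquad|\langle\hat G|r\rangle|\lesssim\alpha^{10}+\alpha^2\delta^2\lesssim\alpha^2\delta^2 .
$$

It follows that $\|r\|_\rho\lesssim\alpha\delta^2(\sqrt{p_1}+\alpha)$.

*Dark population.* Take $X=|\psi\rangle\langle\psi|$ in the second form of (A1). The term $i\delta E$ drops out because $E$ is real, and (A2) gives

$$
2\|M^\dagger\psi\|_\rho^2+2\delta^2\|Y^\dagger\psi\|_\rho^2=-2\operatorname{Re}\langle\psi|\rho|r\rangle+O(\alpha^2\delta^2).
$$

Since $Y^\dagger\psi=y+O(\alpha)$, we obtain $\|y\|_\rho^2\lesssim\alpha\sqrt{p_1}+\alpha^2$. Lemma 2 then gives

$$
p_1\lesssim\alpha^2 .\tag{C2}
$$

*Singlet population.* By Lemma 3, $\xi$ has norm $O(\delta/\alpha)$ and a component $O(\delta)$ along $G$. Equations (A9) and (C2) give $\|\xi\|_\rho\lesssim\delta$. By (A15), $\|J^\dagger\chi\|_\rho\lesssim\alpha\delta$.

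The operator $Y^\dagger$ maps singlets to three-excitation states, which lie in the range of $J^\dagger$. Thus $\|Y^\dagger\chi\|_\rho\lesssim\alpha$ by (A9). The same estimates hold for $\chi'$. Equation (A14) and Lemma 3 now give

$$
\|\chi\|_\rho^2\lesssim\frac{\alpha^2\delta^2}{\Gamma}\lesssim\frac{\alpha^2}{\epsilon^2},\qquad\|\chi'\|_\rho^2\lesssim\frac{\alpha^2\delta^2}{\Gamma'}\lesssim\alpha^2 .
$$

The vectors $\chi,\chi'$ differ from $S,S'$ by $O(\epsilon\alpha)$, so $p_0\lesssim\alpha^2/\epsilon^2$. By (A10),

$$
T_\leftarrow\lesssim\frac{\alpha^2}{\epsilon^2}=\frac{\alpha^6}{\delta^2}.
$$

This is the second bound in Eq. (7) and completes the proof of the theorem. ∎

## References

[1] F. Fratini *et al.*, Phys. Rev. Lett. **113**, 243601 (2014).

[2] J. Dai, A. Roulet, H. N. Le, and V. Scarani, Phys. Rev. A **92**, 063848 (2015); arXiv:1510.04494.

[3] F. Fratini and R. Ghobadi, arXiv:1510.01968.

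[4] E. Mascarenhas, M. F. Santos, A. Auffèves, and D. Gerace, arXiv:1510.01472.

[5] Y.-L. L. Fang and H. U. Baranger, Phys. Rev. A **96**, 013842 (2017).

[6] C. Müller, J. Combes, A. Rosario Hamann, A. Fedorov, and T. M. Stace, Phys. Rev. A **96**, 053817 (2017); arXiv:1708.03450.

[7] A. Rosario Hamann *et al.*, Phys. Rev. Lett. **121**, 123601 (2018).

[8] N. Nefedkin and A. Alù, IEEE Trans. Microw. Theory Tech. **72**, 2130 (2024).

[9] N. Nefedkin, M. Cotrufo, and A. Alù, arXiv:2212.03761.

[10] C. Gonzalez-Ballestero, E. Moreno, F. J. Garcia-Vidal, and A. Gonzalez-Tudela, arXiv:1608.04928.

[11] Z. Zhang, Q. Miao, and G. S. Agarwal, arXiv:2602.11284.

[12] K. Stannigel, P. Rabl, and P. Zoller, New J. Phys. **14**, 063014 (2012).

[13] H. Pichler, T. Ramos, A. J. Daley, and P. Zoller, Phys. Rev. A **91**, 042116 (2015).

[14] K. Lalumière *et al.*, Phys. Rev. A **88**, 043806 (2013).

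[15] R. R. Puri and S. V. Lawande, Phys. Lett. A **72**, 200 (1979).

[16] Y. Shi, Z. Yu, and S. Fan, Nat. Photon. **9**, 388 (2015).
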